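\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[centering,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prb}[thm]{Open Problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\defeq}{\stackrel{\rm def}{=}}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\si}{si}

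\title[Tropical Miyaoka--Yau theorems]{Chern numbers of geometric lattices and\\ Miyaoka--Yau theorems for tropical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Miyaoka--Yau inequality $3c_1^3\le 8c_1c_2$ for all tropical threefolds without boundary, realizable or not. In arbitrary dimension we prove the Miyaoka--Yau inequality up to an explicit error term, whose relative size tends to zero as either the dimension or the valency grows. We also prove a counterpart of Yau's uniformization theorem: a closed tropical surface or threefold with ample canonical cycle that attains equality is a quotient of an affine building.

The inequalities are statements about geometric lattices, and they apply to hyperplane arrangements in every characteristic. The sharp inequality for threefolds comes from a weighted de Bruijn--Erd\H{o}s theorem, which we prove by rotating maximal chains.
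\end{abstract}
\maketitle

A tropical manifold is a space glued from Bergman fans of matroids. Most matroids are not realizable over any field, so that in general there is no algebraic variety behind such a space. Nevertheless, tropical manifolds obey many of the laws of complex projective geometry. Adiprasito and Bj\"orner \cite{AB} made this phenomenon the theme of their work on tropical Lefschetz Section Theorems, and asked for the Hard Lefschetz Theorem and for a tropical notion of K\"ahler structure. These were provided by Amini--Piquerez \cite{AP}, following the local theory of Adiprasito--Huh--Katz \cite{AHK}.

All of this belongs to the linear part of K\"ahler geometry. Here we turn to its nonlinear part, and specifically to the best known consequence of the existence of K\"ahler--Einstein metrics: the Miyaoka--Yau inequality, together with the characterization of ball quotients as its case of equality \cite{Miyaoka,Yau}. One has reason to doubt that it survives. The inequality is false for varieties in positive characteristic \cite{Szpiro}, and every arrangement in positive characteristic gives a tropical manifold. We show that it does survive, exactly in dimension three and asymptotically in general, and that in dimensions two and three the role of the ball is played by affine buildings.

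\section*{The tropical Miyaoka--Yau theorems.}

Chern classes of tropical manifolds were constructed by L\'opez de Medrano, Rinc\'on and Shaw \cite{LRS1,LRS2}. We choose the signs so that $c_i$ corresponds to the \emph{cotangent} bundle. Thus $c_1$ is the canonical class, and the Miyaoka--Yau inequality in dimension $n$ reads
\[
n\,c_1^n\ \le\ 2(n+1)\,c_1^{n-2}c_2. \tag{MY}
\]
Our tropical manifolds have no boundary. They may be closed, or they may be open, like the smooth tropical varieties in $\R^d$, in which case the $c_i$ correspond to logarithmic Chern classes.

\subsection*{Tropical threefolds.}
In dimension three, (MY) is a positive combination of two finer inequalities.

\begin{restated}{thm:threefolds}
Every tropical threefold $X$ without boundary satisfies
\[
c_1c_2\le 6c_3\qquad\text{and}\qquad c_1^3+2c_3\le 3c_1c_2,\qquad\text{and hence}\qquad 3c_1^3\le 8c_1c_2 .
\]
The last inequality is an equality if and only if, at each of its vertices, $X$ is modelled on the Bergman fan of a finite projective space $\PG(3,q)$.
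\end{restated}

\subsection*{Arbitrary dimension.}
Along a singular stratum of codimension one, a tropical manifold consists of three or more sheets. We call their number a \emph{valency} of the manifold.

\begin{restated}{thm:alldim}
Let $X$ be a tropical manifold without boundary of dimension $n\ge2$, all of whose valencies are at least $m\ge 3$. Then
\[
\Big(n-\frac{n+1}{(n-1)(m-2)}\Big)\,c_1^n\ \le\ 2(n+1)\,c_1^{n-2}c_2 .
\]
If $n\ge 3$, then moreover $3c_1^n\le 8c_1^{n-2}c_2$.
\end{restated}

One may always take $m=3$. Finite projective spaces attain equality in (MY). Hence the supremum of $c_1^n/c_1^{n-2}c_2$ over tropical $n$-manifolds lies between Yau's constant $2+\frac2n$ and $2+\frac4n+O(n^{-2})$. For fixed $n$, it converges to Yau's constant as $m\to\infty$. We have not been able to remove the error term for $n\ge 4$; see Open Problem~\ref{prb:sharp}.

\subsection*{Uniformization.}
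Following the notion of ampleness in \cite{AB}, we call the canonical cycle of a closed tropical manifold ample if it cuts the manifold into convex polytopes (Definition~\ref{dfn:ample}).

\begin{restated}{thm:unif}
Let $X$ be a closed tropical manifold of dimension $n\in\{2,3\}$ with ample canonical cycle, and assume that $X$ attains equality in {\rm(MY)}. Then the universal cover of $X$, with its stratification, is a thick affine building of type $\widetilde A_n$. For $n=3$, it is the Bruhat--Tits building of $\PGL_4(D)$ for a locally compact nonarchimedean division ring~$D$.
\end{restated}

Conversely, quotients of the Bruhat--Tits buildings of $\PGL_{n+1}$ over local fields are closed tropical manifolds attaining equality (Proposition~\ref{prp:converse}). So a numerical condition on a polyhedral space, with no realizability assumed, produces a local field.

\section*{Geometric lattices.}

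The Chern numbers of a tropical manifold are sums of Chern numbers of matroids, and it is for matroids that we prove the inequalities. In rank three, $3c_2-c_1^2$ is the number of lines minus the number of points, so that (MY) is the theorem of de Bruijn and Erd\H{o}s \cite{dBE}. This connection is due to Urz\'ua \cite{Urzua} and Eterovi\'c--Figueroa--Urz\'ua \cite{EFU} for line arrangements, and to Mannino \cite{Mannino} for matroids.

In higher rank, (MY) is known for matroids realizable over $\mathbb C$, as a case of the logarithmic Miyaoka--Yau inequality, cf.\ \cite{GT}; de Borbon and Panov \cite{dBP} proved a weighted version for complex arrangements. For general matroids, Cheng and Lin \cite{CL} proved inequalities of a different kind, in which the Chern classes are those of the wonderful compactification and the polarization is the hyperplane class. We know of no earlier result on (MY) itself for general matroids of rank at least four.

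The de Bruijn--Erd\H{o}s theorem has a classical extension: every geometric lattice has at least as many hyperplanes as points \cite{BK,Greene}. What we need is a weighted comparison in which the points come out ahead. Its simplest instance concerns Crapo's invariant $\beta$.

\begin{restated}{thm:beta}
Let $M$ be a matroid of rank at least two. Then
\[
\sum_{p\ \mathrm{point}}\beta(M/p)\ \ge\ \sum_{H\ \mathrm{hyperplane}}\beta(M|H).
\]
\end{restated}

In rank three this is again the de Bruijn--Erd\H{o}s theorem, and in rank four it says that $c_1c_2\le 6c_3$. For the proof, we spread an invariant over the maximal chains of the lattice in such a way that no chain loses weight when points are added. We then permute the chains, carrying those of hyperplanes to those of contractions.

\section*{Plan for the paper.}

Section~\ref{sec:chern} recalls the Chern classes of matroids. Section~\ref{sec:allrank} treats arbitrary rank. Section~\ref{sec:rotation} contains the comparison of points and hyperplanes and the sharp inequality in rank four. After a review of tropical manifolds in Section~\ref{sec:trop}, we deduce the tropical inequalities in Section~\ref{sec:MY} and prove the uniformization theorem in Section~\ref{sec:unif}. Our proofs use neither the Lefschetz theorems of \cite{AB} nor the Hodge--Riemann relations.

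\part{Geometric lattices}

\section{Some basic intersection theory of matroids.}\label{sec:chern}

\subsection{Conventions.}
We refer to \cite{Oxley} for matroids. Throughout, $M$ is a loopless matroid of rank $r=n+1\ge1$ on a ground set $E$, and $\si M$ is its simplification. \emph{Points}, \emph{lines} and \emph{hyperplanes} are flats of rank $1$, $2$ and $n$. Unless stated otherwise, sums over $F$ run over the nonempty proper flats, and $k$ stands for $\rk F$. All invariants below depend only on the lattice of flats. A loopless matroid with a connected spanning restriction is connected.

Crapo's invariant \cite{Crapo} is positive if $M$ is connected and zero otherwise. It equals $1$ in rank one, and $\beta(M)=\beta(M\setminus e)+\beta(M/e)$ if $e$ is not a coloop.

\subsection{The Chow ring.}
The Chow ring $A(M)$ is the graded $\Q$-algebra with generators $x_F$ of degree one, subject to the relations that $x_Fx_G=0$ for incomparable $F,G$ and that the classes
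\[
\alpha\defeq\sum_{F\ni e}x_F\qquad\text{and}\qquad \bar\alpha\defeq\sum_{F\not\ni e}x_F
\]
do not depend on $e\in E$. There is a linear map $\deg:A(M)\to\Q$ that vanishes outside degree $n$ and takes the value $1$ on $\alpha^n$ and on the monomial of each maximal chain \cite{AHK}.

\begin{lem}[{\cite[Section 2]{BHMPW}}]\label{lem:restrict}
For each $F$ there is a ring homomorphism $\varphi_F:A(M)\to A(M|F)\otimes A(M/F)$ with $\deg(x_F\,\xi)=(\deg\otimes\deg)(\varphi_F\,\xi)$ for all $\xi$. It sends $x_G$ to $x_G\otimes1$ if $G\subsetneq F$, to $1\otimes x_{G\setminus F}$ if $G\supsetneq F$, and to $0$ if $G$ is incomparable to $F$. Moreover,
\[
\varphi_F(x_F)=-\alpha\otimes1-1\otimes\bar\alpha,\qquad \varphi_F(\alpha)=1\otimes\alpha,\qquad \varphi_F(\bar\alpha)=\bar\alpha\otimes 1 .
\]
\end{lem}

\subsection{Chern classes.}\label{ssc:classes}
For $1\le i\le r$ put
\[
t_i\ \defeq\ -\alpha+\sum_{\rk F\ge i}x_F\ =\ \bar\alpha-\sum_{\rk F<i}x_F ,
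\]
and let $c_j$ be the $j$th elementary symmetric polynomial in $t_1,\dots,t_r$. The \emph{Chern numbers} of $M$ are the degrees of the monomials in the $c_j$; for these we omit the symbol $\deg$. We also write
\[
K\defeq c_1=\sum_F k\,x_F-r\alpha .
\]
By Lemma~\ref{lem:restrict}, $\varphi_F$ sends $t_1,\dots,t_k$ to the classes $t_i$ of $M|F$, and $t_{k+1},\dots,t_r$ to those of $M/F$.

The meaning of these classes was found by Berget, Eur, Spink and Tseng \cite[Section 8 and Appendix III]{BEST}. The class $(-1)^jc_j$ is dual to the Chern--Schwartz--MacPherson cycle $\mathrm{csm}_{n-j}(M)$ of \cite{LRS1}, so that our Chern numbers are $(-1)^n$ times those of \cite{Mannino}. If $M$ is the matroid of an arrangement, with wonderful compactification $W$ and boundary $\partial W$, then $c_j=c_j(\Omega^1_W(\log \partial W))$; see also \cite[Section 3]{Cheng}, where the field is arbitrary.

\subsection{Flag numbers.}
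For $T\subset[n]$ let $f_T$ be the number of chains of flats whose set of ranks is $T$, with $f_\emptyset=1$. Chern numbers are linear in the $f_T$, cf.\ \cite[Section 3]{Cheng}. We need an explicit formula. Put
\[
g_S\ \defeq\ \sum_{T\subset S}(-1)^{n-|T|}f_T .
\]

\begin{lem}\label{lem:flag}
If $u\in\Z_{\ge0}^r$ has sum $n$, then $\deg(t^u)=g_{S(u)}$, where $S(u)\defeq\{k\in[n]:u_1+\dots+u_k\ge k\}$.
\end{lem}

\begin{proof}
We use induction on $r$. For $t_r^n=(-\alpha)^n$ both sides equal $(-1)^n$. It therefore suffices to show that both sides change by the same amount when we pass from $t^bt_{k+1}$ to $t^bt_k$. Write $b=(b',b'')$ with $b'\in\Z^k$. Since $t_k-t_{k+1}$ is the sum of the $x_F$ of rank $k$, the left side increases by
\[
\sum_{\rk F=k}\deg_{M|F}(t^{b'})\,\deg_{M/F}(t^{b''}).
\]
If $b'$ does not have sum $k-1$, this is zero and $S$ does not change. Otherwise $S$ changes from $S(b')\cup(k+S(b''))$ to the union of this set with $\{k\}$. The new terms of $g_S$ are those with $k\in T$. Sorting the chains by their flat of rank $k$, we see that they add up to $\sum_{\rk F=k}g_{S(b')}(M|F)\,g_{S(b'')}(M/F)$, and the induction hypothesis applies.
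\end{proof}

In rank three, the lemma gives the familiar formulas \cite{EFU,Mannino}
\begin{equation}\label{eq:rank3}
\Phi_1\defeq c_2=f_{12}-2f_1-f_2+3,\qquad \Phi_2\defeq c_1^2-c_2=2f_{12}-3f_1-3f_2+6 .
\end{equation}

\section{Geometric lattices of arbitrary rank.}\label{sec:allrank}

We say that $M$ has \emph{valency at least $m$} if every interval of rank two in its lattice of flats has either exactly two or at least $m$ atoms. This property passes to intervals, and every matroid has valency at least $3$. The goal of this section is the following theorem.

\begin{thm}\label{thm:allrank}
Let $M$ have rank $n+1\ge3$ and valency at least $m\ge3$. Then
\[
2(n+1)\,c_1^{n-2}c_2-n\,c_1^n\ \ge\ -\frac{n+1}{(n-1)(m-2)}\,c_1^n .
\]
\end{thm}

We first express the left side through the degrees of $\alpha$ and $\bar\alpha$ with respect to $K$. We then bound the degree of $\bar\alpha$ from below, and that of $\alpha$ from above.

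\subsection{Preliminaries to the proof.}
With $e^K=\sum_j K^j/j!$, define
\[
v(M)\defeq\deg(e^K),\qquad a(M)\defeq\deg(\alpha e^K),\qquad \bar a(M)\defeq\deg(\bar\alpha e^K),\qquad w_F\defeq\deg(x_Fe^K).
\]
Then $c_1^n=n!\,v$, and $w_F=v(M|F)\,v(M/F)$ by Lemma~\ref{lem:restrict}. For every $e\in E$ we have
\begin{equation}\label{eq:sums}
\sum_{F\ni e}w_F=a,\qquad \sum_{F\not\ni e}w_F=\bar a,\qquad \sum_Fk\,w_F=nv+ra .
\end{equation}
Fix a basis $B$ of $M$, and put $d_F\defeq\rk F-|B\cap F|\ge0$. Summing the definition of $\alpha$ over $e\in B$ gives $K=\sum_Fd_Fx_F$. Hence, for every class $\xi$ of degree $j$,
\begin{equation}\label{eq:rec}
(n-j)\deg(\xi e^K)\ =\ \deg(\xi Ke^K)\ =\ \sum_Fd_F\deg(x_F\,\xi e^K).
\end{equation}
In particular,
\begin{equation}\label{eq:recv}
nv=\sum_Fd_Fw_F .
\end{equation}

\begin{lem}\label{lem:disconnected}
The numbers $v$, $w_F$, $a$ and $\bar a$ are nonnegative. If $M$ is disconnected, then $v=0$, and $w_F=0$ unless $M$ has exactly two components and $F$ is one of them. Consequently, $a(M)=v(M_1)v(M_2)$ if $M$ has two components $M_1,M_2$, and $a(M)=0$ if it has more.
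\end{lem}

\begin{proof}
In rank one $v=1$. Nonnegativity follows by induction from \eqref{eq:recv} and \eqref{eq:sums}. Let $M$ be disconnected and $w_F\neq0$. By induction, $M|F$ and $M/F$ are connected. The first condition places $F$ in a component, and the second forces $F$ to be that component and $M$ to have only one other. In that case $d_F=0$, so $v=0$ by \eqref{eq:recv}.
\end{proof}

\begin{lem}\label{lem:defect}
For $n\ge2$,
\[
\frac{2(n+1)\,c_1^{n-2}c_2-n\,c_1^n}{(n-2)!}\ =\ (r\bar a-2nv)-ra\ =\ \sum_F(r-2k)\,w_F .
\]
In particular, equality holds in {\rm(MY)} if $M$ is disconnected or a finite projective geometry.
\end{lem}

\begin{proof}
Let $P=t_1^2+\dots+t_r^2=c_1^2-2c_2$ and $\pi(M)=\deg(Pe^K)$. Since $2rc_2-nc_1^2=K^2-rP$, the left side equals $n(n-1)v-r\pi$. Summation by parts gives
\[
\sum_Fx_F\,(t_1+\dots+t_k)=\sum_{k=1}^n(t_k-t_{k+1})(t_1+\dots+t_k)=P+\alpha K .
\]
Multiply by $e^K$ and take degrees. As $\varphi_F(t_1+\dots+t_k)=K\otimes1$, we obtain $\sum_F(k-1)w_F=\pi+(n-1)a$. By \eqref{eq:sums} this says that $\pi=nv+a-\bar a$, which gives the first equality. The second is immediate from \eqref{eq:sums}.

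If $M$ is disconnected, the last sum has at most two nonzero terms, and they cancel. In a projective geometry, $w_F$ depends only on the unordered pair $\{k,r-k\}$, and there are equally many flats of these two ranks.
\end{proof}

\subsection{A lower bound for $\bar\alpha$.}
The next bound holds without error term. Its induction closes because the loss at each step is bounded by the very quantity that is being estimated.

\begin{prp}\label{prp:lower}
For every matroid, $r\bar a\ge 2nv$.
\end{prp}

\begin{proof}
In rank one both sides vanish. For $r\ge2$, apply \eqref{eq:rec} to $\bar\alpha$, and then use the induction hypothesis for $M|F$ together with \eqref{eq:recv}:
\[
(n-1)\,\bar a=\sum_Fd_F\,\bar a(M|F)\,v(M/F)\ \ge\ 2\sum_Fd_F\Big(1-\frac1k\Big)w_F\ =\ 2nv-2\sum_F\frac{d_F}{k}\,w_F .
\]
Now $d_F/k=1-|B\cap F|/k\le 1-|B\cap F|/r=|B\setminus F|/r$. Therefore
\[
\sum_F\frac{d_F}{k}\,w_F\ \le\ \frac1r\sum_{e\in B}\ \sum_{F\not\ni e}w_F\ =\ \bar a ,
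\]
and $(n+1)\bar a\ge 2nv$ follows.
\end{proof}

\subsection{An upper bound for $\alpha$.}
The difficulty here is that $a$, unlike $v$, does not vanish on disconnected minors. We control these minors by modular cuts. For our purposes, a \emph{cut} is an upper ideal $\MM$ of the lattice of flats, with $E\in\MM$ and $\emptyset\notin\MM$, that contains a flat whenever it contains two distinct flats covering it.

\begin{lem}\label{lem:cut}
For every cut $\MM$ we have $\sum_{F\in\MM\setminus\{E\}}w_F\le a(M)$.
\end{lem}

\begin{proof}
Let $h_\MM=\alpha-\sum_{F\in\MM\setminus\{E\}}x_F$. We show by induction that $\deg(h_\MM e^K)\ge0$. This is trivial in rank one, and it holds in rank two because a cut contains at most one point. Let $r\ge3$, and let $F$ be a nonempty proper flat.

If $F\notin\MM$, then $\MM'=\MM\cap[F,E]$ is a cut of $M/F$, and $\varphi_F(h_\MM)=1\otimes h_{\MM'}$. If $F\in\MM$, then $\MM'=\MM\cap[\emptyset,F]$ is a cut of $M|F$. In this case all flats above $F$ lie in $\MM$, so
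\[
\varphi_F(h_\MM)=1\otimes\alpha-\sum_{G\in\MM'\setminus\{F\}}x_G\otimes1+(\alpha\otimes1+1\otimes\bar\alpha)-1\otimes(\alpha+\bar\alpha)=h_{\MM'}\otimes1 .
\]
In both cases $\deg(x_Fh_\MM e^K)\ge0$ by induction, and \eqref{eq:rec} concludes the proof.
\end{proof}

\begin{prp}\label{prp:upper}
If $M$ is connected and has valency at least $m\ge3$, then $a\le nv/(m-2)$.
\end{prp}

\begin{proof}
Put $\theta=1/(m-2)$. In rank one both sides vanish. A connected matroid of rank two has $m'\ge m$ points, and $a=1$, $v=m'-2$. Let $r\ge3$. By \eqref{eq:rec},
\begin{equation}\label{eq:reca}
(n-1)\,a=\sum_Fd_F\,v(M|F)\,a(M/F).
\end{equation}
By induction, the flats $F$ with $M/F$ connected contribute at most $\theta\sum_Fd_F(r-k-1)w_F$.

By Lemma~\ref{lem:disconnected}, the only other flats that contribute are those for which $M/F$ has exactly two components. Write these as $G_1\setminus F$ and $G_2\setminus F$, with flats $G_1,G_2\supset F$. Then $\rk G_1+\rk G_2=r+k$ and $|B\cap G_1|+|B\cap G_2|=r+|B\cap F|$, so $d_F=d_{G_1}+d_{G_2}$. The term of $F$ in \eqref{eq:reca} is therefore
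\[
\sum_{G\in\{G_1,G_2\}}d_G\;v(M|F)\,v\big((M|G)/F\big)\,v(M/G).
\]
For a nonempty proper flat $G$, let $\MM_G$ be the set of flats $F\subset G$ such that $G\setminus F$ is a separator of $M/F$. Collecting terms according to $G$, we find that the flats with disconnected contraction contribute at most
\begin{equation}\label{eq:extra}
\sum_Gd_G\,v(M/G)\,z_G,\qquad\text{where}\quad z_G\defeq\sum_{F\in\MM_G\setminus\{G\}}v(M|F)\,v\big((M|G)/F\big).
\end{equation}

We claim that $\MM_G$ is a cut of $M|G$. For $F\subset G$ put $\nu(F)=\rk(F\cup(E\setminus G))-\rk F$. By submodularity $\nu$ is nonincreasing, and $\MM_G$ is the set of flats where it takes its least value $\nu(G)=r-\rk G$. Since $M$ is connected, $\emptyset\notin\MM_G$. If distinct flats $F_1,F_2\in\MM_G$ cover $F$, then $\rk F+\rk(F_1\cup F_2)=\rk F_1+\rk F_2$. Submodularity then gives $\nu(F)+\nu(F_1\cup F_2)\le\nu(F_1)+\nu(F_2)$, so $F\in\MM_G$. This proves the claim.

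Next we show that
\[
z_G\le\theta\,(\rk G-1)\,v(M|G).
\]
If $M|G$ is connected, this follows from Lemma~\ref{lem:cut} and the induction hypothesis. If $M|G$ is disconnected, then $z_G=0$. Indeed, by Lemma~\ref{lem:disconnected}, a nonzero term requires that $M|G$ has two components $F$ and $F'$ with $F\in\MM_G$. Then $\rk(E\setminus F')=\rk F+\nu(F)=r-\rk F'$, which contradicts the connectedness of $M$.

So \eqref{eq:extra} is at most $\theta\sum_Fd_F(k-1)w_F$. Adding the two contributions and using \eqref{eq:recv}, we obtain $(n-1)a\le\theta(r-2)\,nv$. Since $r-2=n-1$, this is the assertion.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:allrank}}]
If $M$ is disconnected, both sides vanish. Otherwise, Lemma~\ref{lem:defect} and Propositions~\ref{prp:lower} and~\ref{prp:upper} show that the left side is at least
\[
-(n-2)!\;r\,\frac{nv}{m-2}\ =\ -\frac{n+1}{(n-1)(m-2)}\;n!\,v .\qedhere
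\]
\end{proof}

\section{Points versus hyperplanes.}\label{sec:rotation}

In this section we prove two theorems by the same method.

\begin{thm}\label{thm:beta}
Let $M$ be a matroid of rank at least two. Then
\[
\sum_{p\ \mathrm{point}}\beta(M/p)\ \ge\ \sum_{H\ \mathrm{hyperplane}}\beta(M|H).
\]
\end{thm}

\begin{thm}\label{thm:rank4}
Every matroid $M$ of rank four satisfies
\[
c_1c_2\le 6c_3,\qquad c_1^3+2c_3\le 3c_1c_2\qquad\text{and}\qquad 3c_1^3\le 8c_1c_2 .
\]
The last inequality is an equality if and only if $M$ is disconnected or $\si M\cong\PG(3,q)$ for some $q$.
\end{thm}

\subsection{Rotating a chain.}
A \emph{chamber} of $M$ is a maximal chain of flats $C=(\emptyset=F_0\subset F_1\subset\dots\subset F_r=E)$; see Abels \cite{Abels} for lattices viewed as chamber systems. If $N'$ is a spanning restriction of a simple matroid $N$, we regard the chambers of $N'$ as chambers of $N$ by taking closures.

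\begin{dfn}
Let $\Phi$ be an invariant of simple matroids of a fixed rank. A \emph{monotone density} for $\Phi$ is an isomorphism invariant real function $\delta(N,C)$ of such a matroid $N$ and a chamber $C$ of $N$, with the following properties:
\begin{enumerate}
\item $\sum_C\delta(N,C)=\Phi(N)$;
\item $\delta(N',C)\le\delta(N,C)$ whenever $N'$ is a spanning restriction of $N$ and $C$ is a chamber of $N'$.
\end{enumerate}
\end{dfn}

Let $M$ be simple, $H$ a hyperplane and $p\notin H$ a point. Then $x\mapsto x\vee p$ identifies $M|H$ with a spanning restriction of $\si(M/p)$. For an invariant $\Phi$ of matroids of rank $n$, put
\[
\Delta\Phi(M)\ \defeq\ \sum_p\Phi(\si(M/p))-\sum_H\Phi(M|H).
\]

\begin{prp}\label{prp:rotation}
If $\Phi$ has a monotone density $\delta$, then $\Delta\Phi(M)\ge0$. If equality holds, then $\delta(M|H,C)=\delta(\si(M/p),C)$ for every hyperplane $H$, every $p\notin H$ and every chamber $C$ of $M|H$.
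\end{prp}

\begin{proof}
Every interval of rank two has at least two atoms. For each $i\in[n]$ we may therefore choose a permutation $\sigma_i$ of the set of chambers that changes the flat of rank $i$ in every chamber and leaves all other flats in place. Let $\sigma=\sigma_1\circ\dots\circ\sigma_n$.

Let $C=(F_i)$ and $\sigma C=(F_i')$, and put $p=F_1'$ and $H=F_n$. When $\sigma_i$ is applied, the flats above rank $i$ have already been replaced and those below it have not. Thus $F_i$ and $F_i'$ are distinct atoms of the interval $[F_{i-1},F_{i+1}']$, so that $F_{i+1}'=F_i\vee F_i'$. By induction on $i$,
\[
F_{i+1}'=F_i\vee p\qquad(0\le i\le n).
\]
In particular $p\notin H$, and the part of $\sigma C$ above $p$ is the image of the part $C^-$ of $C$ below $H$. Since $\sigma$ is a bijection, property (1) gives
\[
\Delta\Phi(M)=\sum_C\Big(\delta(\si(M/p),C^-)-\delta(M|H,C^-)\Big),
\]
and every term is nonnegative by (2).

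Finally, given $C$ and any point $p\notin F_n$, we have $F_{i-1}\vee p\neq F_i$ for all $i\in[n]$. So the $\sigma_i$ can be chosen such that $\sigma C$ begins with $p$. This proves the second assertion.
\end{proof}

\subsection{Monotone densities.}
We obtain densities by adding the points in random order and recording marginal contributions. This is the principle of the Shapley value \cite{Shapley}, whose monotonicity for convex games is a theme of \cite{Sprumont}.

\begin{lem}\label{lem:betadensity}
The invariant $\beta$ has a monotone density in every rank.
\end{lem}

\begin{proof}
In rank one put $\delta=1$. Let $N$ be simple of rank at least two, and fix a linear order on its points. For a point $e$, let $A_e$ be the set of earlier points, and let $N_e$ be the simplification of $(N|(A_e\cup e))/e$. The first initial segment that spans $N$ has a coloop, so its $\beta$ vanishes. By deletion and contraction,
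\begin{equation}\label{eq:beta}
\beta(N)=\sum_{e:\ A_e\text{ spans }N}\beta(N_e).
\end{equation}
Let $C$ be a chamber with $F_1=\{e\}$. If $A_e$ spans $N$ and $C$ is a chamber of $N|(A_e\cup e)$, then $C$ induces a chamber $C/e$ of $N_e$, and we give $C$ the share $\delta(N_e,C/e)$. Otherwise its share is $0$. Let $\delta(N,C)\ge0$ be the average share over all orders.

Property (1) follows from \eqref{eq:beta} by induction. For (2), a uniformly random order on $N$ induces one on $N'$. If $C$ meets the two conditions above in $N'$, then it does so in $N$, and $N_e'$ is a spanning restriction of $N_e$. By induction, the share of $C$ in $N$ is at least its share in $N'$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:beta}}]
Combine Proposition~\ref{prp:rotation} and Lemma~\ref{lem:betadensity}.
\end{proof}

In rank three we need both invariants of \eqref{eq:rank3}, and we need strictness.

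\begin{lem}\label{lem:density3}
The invariants $\Phi_1$ and $\Phi_2$ have monotone densities $\delta_1$ and $\delta_2$ with the following property. If $N$ is connected and $N'\neq N$ is a spanning restriction, then $\delta_j(N',C)<\delta_j(N,C)$ for some $j\in\{1,2\}$ and some chamber $C$ of $N'$.
\end{lem}

\begin{proof}
Fix linear orders on the points and on the lines of $N$, and let $A_e$ be as before. The first spanning initial segment consists of a line and one further point, and $\Phi_1$, $\Phi_2$ vanish on it by \eqref{eq:rank3}.

Now let $A_e$ be spanning. Suppose that $d$ lines through $e$ meet $A_e$, and that $d'$ of them do so in at least two points. Adding $e$ to $A_e$ increases $f_1$, $f_2$ and $f_{12}$ by $1$, $d-d'$ and $2d-d'$. So $\Phi_1$ increases by $d-2$, and $\Phi_2$ by $d+d'-3$. Both increments are nonnegative, because $A_e$ spans. In other words, $\Phi_j$ increases by
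\begin{equation}\label{eq:increment}
\sum_{\ell\ni e}\omega_j(\ell)-(j+1)\ \ge\ 0,\qquad\text{where}\quad\omega_j(\ell)\defeq\min\{j,|\ell\cap A_e|\}.
\end{equation}
For a chamber $(e,\ell)$, let $W$ be the sum of $\omega_j(\ell')$ over the lines $\ell'\le\ell$ through $e$. Give the chamber the share
\[
\min\big\{\omega_j(\ell),\ \max\{W-j-1,\,0\}\big\}
\]
if $A_e$ spans, and $0$ otherwise. For fixed $e$ with $A_e$ spanning, these shares telescope to \eqref{eq:increment}. Let $\delta_j$ be the average share over all pairs of orders. Uniformly random orders for $N$ induce such orders for $N'$, and passing from $N'$ to $N$ can only enlarge $A_e$, $\omega_j$ and $W$. Hence $\delta_j$ is a monotone density. For strictness it suffices to find one pair of orders for which some share increases. We use two configurations, in both of which $x$ is a point outside $N'$.

\begin{itemize}
\item[(a)] There are four points $e,y,z,x$, no three collinear, with $e,y\in N'$. Let $A_e=\{x,y,z\}$, and let $\ell=e\vee y$ be the last line. For $j=1$, the share of $(e,\ell)$ is $1$ in $N$. It is $0$ in $N'$, where at most two points precede $e$.
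\item[(b)] There are five points $x,e,b,c,z$ with $e,c\in N'$, such that $\{x,e,b\}$ and $\{x,c,z\}$ span distinct lines. Let $A_e=\{x,b,c,z\}$, and let $\ell=e\vee c$ be the last line. For $j=2$ we have $W=4$ in $N$, so the share of $(e,\ell)$ is $1$. In $N'$ we have $W\le3$, so the share is $0$.
\end{itemize}

One of these always occurs. Take a basis $\{e,b,c\}$ of $N'$ and a point $x\notin N'$. If $x$ lies on no side of this triangle, we are in case (a). Otherwise, say $x\in e\vee b$. As $N$ is connected, there is a point $z\ne c$ off this line. If $x\in c\vee z$, we are in case (b). If not, the line $c\vee z$ misses one of $e$ and $b$, say $e$, and the points $e,c,z,x$ are as in (a).
\end{proof}

\subsection{Rank four.}

\begin{lem}\label{lem:identities}
If $M$ is simple of rank four, then
\[
\Delta\Phi_1=6c_3-c_1c_2\qquad\text{and}\qquad\Delta\Phi_2=3\,(3c_1c_2-c_1^3-2c_3).
\]
In particular, $\Delta\Phi_1+\Delta\Phi_2=8c_1c_2-3c_1^3$.
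\end{lem}

\begin{proof}
By \eqref{eq:rank3},
\[
\Delta\Phi_1=f_{23}+f_{13}-2f_{12}+3f_1-3f_3,\qquad \Delta\Phi_2=3\,(f_{23}-f_{12}+2f_1-2f_3).
\]
The twenty exponents $u$ in Lemma~\ref{lem:flag} and their sets $S(u)$ are as follows.
\[
\begin{array}{cccc|cccc}
\multicolumn{4}{c|}{u}&\multicolumn{4}{c}{S(u)}\\ \hline
1110&1101&1011&0111&123&12&1&\emptyset\\
3000&0300&0030&0003&123&23&3&\emptyset\\
2100&0210&1002&0021&123&23&1&\emptyset\\
1200&2001&0120&0012&123&12&3&\emptyset\\
2010&1020&0201&0102&123&13&2&\emptyset
\end{array}
\]
The degrees in the first row add up to $c_3$, and those in the second to $p_3\defeq c_1^3-3c_1c_2+3c_3$. The third and fourth rows together give $c_3+p_3$. Let $y$ be the sum of the last row. The last three rows add up to $c_1c_2-3c_3$, so $c_1c_2=4c_3+p_3+y$. Now
\begin{align*}
c_3-p_3&=g_{12}+g_1-g_{23}-g_3=f_{23}-f_{12}+2f_1-2f_3,\\
c_3-y&=g_{12}+g_1-g_{13}-g_2=f_{13}-f_{12}+f_1-f_3 .
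\end{align*}
Thus $\Delta\Phi_2=3(c_3-p_3)$ and $\Delta\Phi_1=(c_3-p_3)+(c_3-y)=6c_3-c_1c_2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:rank4}}]
We may assume that $M$ is simple. The inequalities follow from Proposition~\ref{prp:rotation} and Lemmas~\ref{lem:density3} and~\ref{lem:identities}. Disconnected matroids and projective spaces attain equality by Lemma~\ref{lem:defect}.

Let $M$ be connected with $3c_1^3=8c_1c_2$, so that $\Delta\Phi_1=\Delta\Phi_2=0$. Call a point $p$ \emph{good} if $M/p$ is connected. If $p$ is good and $H$ is a hyperplane avoiding $p$, then Proposition~\ref{prp:rotation} and Lemma~\ref{lem:density3} show that $M|H$ is all of $\si(M/p)$. That is, $M|H$ is connected and every line through $p$ meets $H$.

Since $\beta(M)>0$, there is a good point $p$ by \eqref{eq:beta}. Let $p'$ be any other point. As $M$ is connected, $p$ and $p'$ lie in a common cocircuit, so some hyperplane $H$ avoids both. Then $M|H$ is a connected spanning restriction of $M/p'$, and $p'$ is good as well.

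Hence every line meets every plane. Two distinct lines $\ell,\ell'$ of a plane then meet, as one sees by intersecting $\ell$ with a second plane through $\ell'$. So $M$ is modular. A connected simple modular matroid of rank four is some $\PG(3,q)$ \cite[Chapter 6]{Oxley}.
\end{proof}

\begin{cor}\label{cor:83}
Every matroid of rank $n+1\ge4$ satisfies $3c_1^n\le8c_1^{n-2}c_2$.
\end{cor}

\begin{proof}
With $\pi$ as in the proof of Lemma~\ref{lem:defect}, the claim is that $\pi\le\frac14n(n-1)v$. Put $\gamma(i)=\frac14i(i-1)$ for $i\ne2$, and $\gamma(2)=\frac23$. We show that $\pi\le\gamma(n)v$ in every rank. For $n\le1$ we have $\pi=0$. The case $n=2$ is the de Bruijn--Erd\H{o}s theorem, and the case $n=3$ is Theorem~\ref{thm:rank4}. If $i+j\ge3$, then $\gamma(i)+\gamma(j)\le\gamma(i+j)$. So for $n\ge4$, equations \eqref{eq:rec} and \eqref{eq:recv} give
\[
(n-2)\,\pi=\sum_Fd_F\big(\pi(M|F)\,v(M/F)+v(M|F)\,\pi(M/F)\big)\le\gamma(n-1)\,nv=(n-2)\,\gamma(n)\,v .\qedhere
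\]
\end{proof}

\section{Remarks, examples and open problems.}

\subsection{Examples in rank four.}
Lemma~\ref{lem:flag} gives the following values, where $b=(q-1)(q^2-1)(q^3-1)$.
\[
\begin{array}{c|cccc}
 & U_{4,5}&\mathrm{AG}(3,2)&M(K_5)&\PG(3,q)\\ \hline
c_1^3&1&50&61&16b\\
c_1c_2&1&26&26&6b\\
c_3&1&6&6&b
\end{array}
\]
The inequality $c_1^3+2c_3\le3c_1c_2$ is tight for both $U_{4,5}$ and $\PG(3,q)$. It therefore defines a facet of the convex cone spanned by the Chern numbers of matroids of rank four.

\subsection{The sharp inequality in higher rank.}
By Lemma~\ref{lem:defect}, (MY) is equivalent to a positive answer to the following question.

\begin{prb}\label{prb:sharp}
Let $M$ be connected of rank $r\ge5$, and give each nonempty proper flat the weight $w_F=v(M|F)\,v(M/F)$. Is the mean rank of a flat at most $r/2$?
\end{prb}

The rotation of Section~\ref{sec:rotation} compares rank $1$ with rank $r-1$, which suffices for $r\le4$. One cannot continue by comparing ranks $k$ and $r-k$ one pair at a time. In $\mathrm{AG}(4,2)$, for instance, all lines have weight zero, while all planes have positive weight.

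\part{Miyaoka--Yau theorems for tropical manifolds}

\section{Basic notions in tropical geometry.}\label{sec:trop}

\subsection{Tropical manifolds and their strata.}
For $F\subset E$, let $e_F$ be the image of the indicator vector of $F$ in $\R^E/\R\mathbf 1$. The \emph{Bergman fan} $\B(M)$ is the unimodular fan whose cones are spanned by the vectors $e_F$ along the chains of nonempty proper flats \cite{AK}. A \emph{tropical manifold without boundary} is a connected Hausdorff space $X$ with an atlas of finite type, whose charts are open subsets of $n$-dimensional Bergman fans and whose transition maps are integral affine; see \cite[Definition 2.3]{LRS2}. It is \emph{closed} if it is compact.

Near a point in the open cone of a chain of flats, $\B(M)$ agrees with the Bergman fan of the direct sum of the successive minors of that chain. So every $x\in X$ has a neighborhood isomorphic to a neighborhood of the origin in $\B(M_x)$, for some simple matroid $M_x$. The translations preserving $\B(M_x)$ form a vector space whose dimension $d(x)$ is the number of components of $M_x$ minus one \cite{FR}. The \emph{strata} of $X$ are the connected components of the level sets of $d$. They are integral affine manifolds.

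The strata of dimension zero are the \emph{vertices} of $X$, and they are finite in number. Along a stratum of dimension $n-1$, the manifold is the product of $\R^{n-1}$ and a tropical line with $m\ge3$ rays; this $m$ is the \emph{valency} of the stratum. If all valencies of $X$ are at least $m$, then every $M_x$ has valency at least $m$ in the sense of Section~\ref{sec:allrank}.

\subsection{Chern numbers.}
The Chern--Schwartz--MacPherson cycles of the charts glue to cycles on $X$ \cite[Proposition 3.3]{LRS2}, and we put $c_j(X)=(-1)^j\mathrm{csm}_{n-j}(X)$. The intersection product of tropical cycles is computed locally \cite{FR,Shaw}. So a monomial $c_I$ of degree $n$ in these cycles is a zero-dimensional cycle whose weight at $x$ is $c_I(M_x)$. This weight vanishes unless $x$ is a vertex, by translation invariance. The \emph{Chern numbers} of $X$ are thus
\begin{equation}\label{eq:local}
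c_I(X)=\sum_{x\text{ vertex}}c_I(M_x).
\end{equation}

\subsection{The canonical cycle.}
The cycle $c_1(X)$ is supported on the singular locus of $X$, and has weight $m-2$ on a stratum of valency $m$. In \cite{AB}, the ample divisors are certain \emph{chamber complexes}, which cut the ambient space into pointed polyhedra. We adapt this notion to the canonical cycle.

\begin{dfn}\label{dfn:ample}
A closed tropical manifold $X$ has \emph{ample canonical cycle} if for every stratum $\tau$ there are a compact convex polytope $Q$ with rational normal fan and a continuous map $Q\to X$ with the following property. The relative interior of each face of $Q$ is mapped onto a stratum by an isomorphism of integral affine manifolds, and the interior of $Q$ itself is mapped onto $\tau$.
\end{dfn}

The strata are then the cells of a finite CW complex. Different faces of one polytope may be identified.

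\section{Miyaoka--Yau inequalities for tropical manifolds.}\label{sec:MY}

We recall the classical statement. For surfaces of general type it is also due to Miyaoka \cite{Miyaoka}.

\begin{thm}[Yau \cite{Yau}]
A smooth complex projective variety of dimension $n\ge 2$ with ample canonical bundle satisfies $n\,c_1^n\le2(n+1)\,c_1^{n-2}c_2$.
\end{thm}

Yau writes the difference of the two sides as the integral of a nonnegative function of the curvature of a K\"ahler--Einstein metric.

\subsection*{The tropical case.}
By \eqref{eq:local}, the corresponding integrand on a tropical manifold is concentrated at the vertices, where it is controlled by Part~1.

\begin{thm}\label{thm:threefolds}
Every tropical threefold $X$ without boundary satisfies
\[
c_1c_2\le 6c_3\qquad\text{and}\qquad c_1^3+2c_3\le 3c_1c_2,\qquad\text{and hence}\qquad 3c_1^3\le 8c_1c_2 .
\]
The last inequality is an equality if and only if, at each of its vertices, $X$ is modelled on the Bergman fan of a finite projective space $\PG(3,q)$.
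\end{thm}

\begin{thm}\label{thm:alldim}
Let $X$ be a tropical manifold without boundary of dimension $n\ge2$, all of whose valencies are at least $m\ge 3$. Then
\[
\Big(n-\frac{n+1}{(n-1)(m-2)}\Big)\,c_1^n\ \le\ 2(n+1)\,c_1^{n-2}c_2 .
\]
If $n\ge 3$, then moreover $3c_1^n\le 8c_1^{n-2}c_2$.
\end{thm}

\begin{proof}[\textbf{Proof of Theorems~\ref{thm:threefolds} and~\ref{thm:alldim}}]
Apply Theorem~\ref{thm:rank4}, Theorem~\ref{thm:allrank} and Corollary~\ref{cor:83} to the connected matroids $M_x$ in \eqref{eq:local}, and add up.
\end{proof}

There are consequences for algebraic varieties in positive characteristic, where (MY) fails in general.

\begin{cor}
The inequalities of Theorem~\ref{thm:threefolds} {\rm(}for $n=3${\rm)} and of Theorem~\ref{thm:alldim} {\rm(}with $m=3${\rm)} hold for
\begin{enumerate}
\item the logarithmic Chern numbers of the wonderful compactification of an essential hyperplane arrangement in $\mathbb P^n$ over any field;
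\item the Chern numbers of a smooth projective $n$-fold $Y$ over a discretely valued field, provided that $Y$ has a projective strictly semistable model in which each component $Y_i$ of the special fiber is such a compactification, with boundary $\partial Y_i$ cut out by the other components.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Section~\ref{ssc:classes} and the results of Part~1. In (2), the sheaf of relative logarithmic differentials of the model is locally free. It restricts to $\Omega^1_Y$ on the generic fiber and to $\Omega^1_{Y_i}(\log\partial Y_i)$ on $Y_i$. Intersection numbers are constant in flat proper families, so the Chern numbers of $Y$ are the sums of the logarithmic Chern numbers of the $Y_i$.
\end{proof}

\section{Uniformization.}\label{sec:unif}

\begin{thm}[Yau \cite{Yau}]
A smooth complex projective variety of dimension $n\ge 2$ with ample canonical bundle attains equality in {\rm(MY)} if and only if its universal cover is the unit ball in $\mathbb C^n$.
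\end{thm}

\subsection*{The tropical case.}
In dimensions two and three we have the following counterpart.

\begin{thm}\label{thm:unif}
Let $X$ be a closed tropical manifold of dimension $n\in\{2,3\}$ with ample canonical cycle, and assume that $X$ attains equality in {\rm(MY)}. Then the universal cover of $X$, with its stratification, is a thick affine building of type $\widetilde A_n$. For $n=3$, it is the Bruhat--Tits building of $\PGL_4(D)$ for a locally compact nonarchimedean division ring~$D$.
\end{thm}

Part~1 determines the vertices of $X$. The remaining work is to show that the cells are simplices, and that the projective geometries at adjacent vertices fit together as they do in a building. We then apply two theorems of Tits.

\begin{thm}[Tits]\label{thm:tits}\leavevmode
\begin{enumerate}
\item If all spherical residues of rank three of a connected chamber system of Coxeter type are buildings, then its universal $2$-cover is a building. Buildings are simply $2$-connected. {\rm(\cite{Tits81}, \cite[Chapter 4]{Ronan}.)}
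\item Every locally finite thick building of type $\widetilde A_3$ is the Bruhat--Tits building of $\PGL_4(D)$ for a locally compact nonarchimedean division ring $D$. {\rm(\cite{Tits86}, \cite[Chapter 10]{Ronan}.)}
\end{enumerate}
\end{thm}

Let $X$ be as in Theorem~\ref{thm:unif}. At every vertex $x$, the matroid $M_x$ is a finite projective geometry of some order $q\ge2$. For $n=3$ this is Theorem~\ref{thm:threefolds}. For $n=2$ it follows from \eqref{eq:rank3}, \eqref{eq:local} and the case of equality in \cite{dBE}.

All intervals of a projective geometry are connected. So the stratification near $x$ is the decomposition of $\B(M_x)$ into its open cones, and these cones correspond bijectively to the corners of cells at $x$. In particular, all cells are simple polytopes with unimodular corners. Every stratum of codimension one at $x$ has valency $q+1$. As the $1$-skeleton is connected, $q$ is the same at all vertices.

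An end of an edge corresponds to a ray $e_F$, and we call $\rk F$ its \emph{type}. A \emph{wing} of an edge is a two-dimensional cell together with a side that is mapped onto the edge.

\begin{lem}\label{lem:triangles}
All two-dimensional cells of $X$ are triangles, and the types of the two ends of any edge add up to $r=n+1$.
\end{lem}

\begin{proof}
At an end $e_F$ of type $k$, the wings correspond to the nonempty proper flats $G\neq F$ that are comparable to $F$. Let $\nu_k$ be their number. Counting how many of them contain a given point, and using $e_E=0$, we find that $\sum_Ge_G=\lambda_ke_F$, with the following values.
\[
\begin{array}{c|cc|ccc}
 &\multicolumn{2}{c|}{n=2}&\multicolumn{3}{c}{n=3}\\
k&1&2&1&2&3\\ \hline
\lambda_k&q&1&2q^2+q&q+1&q+2\\
\nu_k&q+1&q+1&2(q^2+q+1)&2(q+1)&2(q^2+q+1)
\end{array}
\]
In each dimension the $\lambda_k$ are distinct, and $\lambda_k+\lambda_{r-k}=\nu_k=\nu_{r-k}$.

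Consider an edge with ends of types $k$ and $k'$, and let $u$ be its primitive direction from the first end to the second. In a wing $f$, let $y_f$ and $y_f'$ be the primitive vectors along the two adjacent sides, pointing away from the first and second end respectively. Since both corners are unimodular, $y_f'=y_f-s_fu$ for an integer $s_f$. At the two ends we have
\[
\sum_fy_f=\lambda_ku\qquad\text{and}\qquad\sum_fy_f'=-\lambda_{k'}u .
\]
A linear relation among vectors tangent to the wings does not depend on the chart and is locally constant along the edge. So both relations hold along the whole edge, and
\begin{equation}\label{eq:edge}
\sum_fs_f=\lambda_k+\lambda_{k'} .
\end{equation}

We now sum $s_f-1$ over all wings of all edges, in two ways. By \eqref{eq:edge}, the result is the sum of $\lambda_k-\nu_k/2$ over all ends. At each vertex there are equally many ends of types $k$ and $r-k$, so this sum is zero.

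On the other hand, $s_f$ is the self-intersection number of the corresponding curve in the smooth toric surface of the polygon. For a polygon with $j$ sides, these numbers add up to $12-3j$ \cite[Section 2.5]{Fulton}. So the sum of $12-4j$ over all polygons is zero, and every polygon is a triangle.

In a triangle with unimodular corners, all $s_f$ equal $1$. Now \eqref{eq:edge} reads $\lambda_k+\lambda_{k'}=\nu_k$, which forces $k'=r-k$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:unif}}]
A simple $3$-polytope with triangular faces is a tetrahedron. So by Lemma~\ref{lem:triangles}, all cells of $X$ are simplices. Consider a cell of dimension $n$. At each of its corners, the $n$ edges begin with the types $1,\dots,n$. Following the edge of type $1$ defines a map on the corners. By Lemma~\ref{lem:triangles}, it has an inverse, given by the edges of type $n$, and it has no cycles of length one or two. Since $r\le4$, it is a single cycle. Hence the corners can be labelled by $\Z/r$ so that the type of each directed edge is the difference of the labels.

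The types therefore form a cellular cocycle on $X$ with values in $\Z/r$. On the universal cover $\widetilde X$, this is the coboundary of a coloring of the vertices. Each $n$-simplex of $\widetilde X$ has one vertex of each color. The link of a vertex of color $i$ is the flag complex of a projective geometry, in which the flats of rank $k$ have color $i+k$. So $\widetilde X$ is the geometric realization of a connected chamber system of type $\widetilde A_n$, all of whose proper residues are finite thick buildings.

By Theorem~\ref{thm:tits}(1), the universal $2$-cover of this chamber system is a building, and the covering map is an isomorphism on all proper residues. It is thus a topological covering of the simply connected space $\widetilde X$, and hence an isomorphism. The last assertion is Theorem~\ref{thm:tits}(2).
\end{proof}

For the converse, we record the tropical structure on a building. It is the tropical side of the $p$-adic uniformization of Drinfeld, Mumford, Mustafin and Kurihara, cf.\ \cite{Mumford,Mustafin}; see also \cite{JSY} for the relation between buildings and tropical linear spaces.

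\begin{prp}\label{prp:converse}
Let $n\ge2$, let $\KK$ be a nonarchimedean local field, and let $\Gamma\subset\PGL_{n+1}(\KK)$ be a torsion-free cocompact lattice. The quotient of the Bruhat--Tits building by $\Gamma$ is a closed tropical manifold with ample canonical cycle, and it attains equality in {\rm(MY)}.
\end{prp}

\begin{proof}
Let $\varpi$ be a uniformizer, of valuation $1$, and let $\mathbb F_q$ be the residue field. The building is the space of additive norms $\psi$ on $\KK^{n+1}$ modulo constants \cite{GI}. The open star of the vertex given by a lattice $\Lambda$ consists of the norms whose values on $\Lambda\setminus\varpi\Lambda$ differ by less than $1$. For such a norm, the value on $y\in\Lambda\setminus\varpi\Lambda$ depends only on the image of $y$ in $\mathbb P(\Lambda/\varpi\Lambda)=\PG(n,q)$, and the superlevel sets are subspaces. These values identify the open star with a neighborhood of the origin in $\B(\PG(n,q))$.

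Every nonzero vector is a power of $\varpi$ times an element of $\Lambda\setminus\varpi\Lambda$. So each coordinate of one chart is a coordinate of any overlapping chart plus an integer, and the transition maps are integral affine. The strata are the open simplices, and $\Gamma$ acts freely and preserves the atlas. Equality follows from Lemma~\ref{lem:defect} and \eqref{eq:local}.
\end{proof}

\section{Remarks and open problems.}

\subsection{Higher dimensions.}
By Proposition~\ref{prp:converse}, buildings attain equality in every dimension. A positive answer to Open Problem~\ref{prb:sharp} would give (MY) for all tropical manifolds without boundary.

\begin{prb}
Does Theorem~\ref{thm:unif} extend to $n\ge4$?
\end{prb}

\subsection{Manifolds with boundary.}
For a compact tropical manifold with boundary, such as a smooth projective tropical variety, our theorems apply to the mobile part and bound its logarithmic Chern numbers. The ordinary Chern numbers involve self-intersections of boundary divisors as well, and these are not determined by the matroids at the vertices.

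\begin{prb}
Does {\rm(MY)} hold for the ordinary Chern numbers of a smooth projective tropical variety whose canonical class is ample?
\end{prb}

{\small
\begin{thebibliography}{BHMPW}

\bibitem[Abe]{Abels} H.~Abels, \emph{The geometry of the chamber system of a semimodular lattice}, Order \textbf{8} (1991).

\bibitem[AB]{AB} K.~Adiprasito and A.~Bj\"orner, \emph{Filtered geometric lattices and Lefschetz Section Theorems over the tropical semiring}, arXiv:1401.7301.

\bibitem[AHK]{AHK} K.~Adiprasito, J.~Huh and E.~Katz, \emph{Hodge theory for combinatorial geometries}, Ann. of Math. \textbf{188} (2018).

\bibitem[AP]{AP} O.~Amini and M.~Piquerez, \emph{Hodge theory for tropical varieties}, arXiv:2007.07826.

\bibitem[AK]{AK} F.~Ardila and C.~Klivans, \emph{The Bergman complex of a matroid and phylogenetic trees}, J. Combin. Theory Ser. B \textbf{96} (2006).

\bibitem[BK]{BK} J.~G.~Basterfield and L.~M.~Kelly, \emph{A characterization of sets of $n$ points which determine $n$ hyperplanes}, Proc. Cambridge Philos. Soc. \textbf{64} (1968).

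\bibitem[BEST]{BEST} A.~Berget, C.~Eur, H.~Spink and D.~Tseng, \emph{Tautological classes of matroids}, Invent. Math. \textbf{233} (2023).

\bibitem[dBP]{dBP} M.~de Borbon and D.~Panov, \emph{A Miyaoka--Yau inequality for hyperplane arrangements in $\mathbb{CP}^n$}, arXiv:2411.09573.

\bibitem[BHMPW]{BHMPW} T.~Braden, J.~Huh, J.~Matherne, N.~Proudfoot and B.~Wang, \emph{A semi-small decomposition of the Chow ring of a matroid}, Adv. Math. \textbf{409} (2022).

\bibitem[dBE]{dBE} N.~G.~de Bruijn and P.~Erd\H{o}s, \emph{On a combinatorial problem}, Indag. Math. \textbf{10} (1948).

\bibitem[Che]{Cheng} R.~Cheng, \emph{On the tangent bundle and the divisor theory of a general matroid}, arXiv:2510.06609.

\bibitem[CL]{CL} R.~Cheng and W.~Lin, \emph{Inequalities for Chow polynomials and Chern numbers of matroids}, arXiv:2603.21680.

\bibitem[Cra]{Crapo} H.~Crapo, \emph{A higher invariant for matroids}, J. Combin. Theory \textbf{2} (1967).

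\bibitem[EFU]{EFU} S.~Eterovi\'c, F.~Figueroa and G.~Urz\'ua, \emph{On the geography of line arrangements}, Adv. Geom. \textbf{22} (2022).

\bibitem[FR]{FR} G.~Fran\c{c}ois and J.~Rau, \emph{The diagonal of tropical matroid varieties and cycle intersections}, Collect. Math. \textbf{64} (2013).

\bibitem[Ful]{Fulton} W.~Fulton, \emph{Introduction to toric varieties}, Princeton University Press, 1993.

\bibitem[GI]{GI} O.~Goldman and N.~Iwahori, \emph{The space of $\mathfrak p$-adic norms}, Acta Math. \textbf{109} (1963).

\bibitem[Gre]{Greene} C.~Greene, \emph{A rank inequality for finite geometric lattices}, J. Combin. Theory \textbf{9} (1970).

\bibitem[GT]{GT} H.~Guenancia and B.~Taji, \emph{Orbifold stability and Miyaoka--Yau inequality for minimal pairs}, Geom. Topol. \textbf{26} (2022).

\bibitem[JSY]{JSY} M.~Joswig, B.~Sturmfels and J.~Yu, \emph{Affine buildings and tropical convexity}, Albanian J. Math. \textbf{1} (2007).

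\bibitem[LRS1]{LRS1} L.~L\'opez de Medrano, F.~Rinc\'on and K.~Shaw, \emph{Chern--Schwartz--MacPherson cycles of matroids}, Proc. Lond. Math. Soc. \textbf{120} (2020).

\bibitem[LRS2]{LRS2} L.~L\'opez de Medrano, F.~Rinc\'on and K.~Shaw, \emph{Chern classes of tropical manifolds}, arXiv:2309.00229.

\bibitem[Man]{Mannino} E.~Mannino, \emph{Chern numbers of matroids}, arXiv:2310.01956.

\bibitem[Miy]{Miyaoka} Y.~Miyaoka, \emph{On the Chern numbers of surfaces of general type}, Invent. Math. \textbf{42} (1977).

\bibitem[Mum]{Mumford} D.~Mumford, \emph{An algebraic surface with $K$ ample, $(K^2)=9$, $p_g=q=0$}, Amer. J. Math. \textbf{101} (1979).

\bibitem[Mus]{Mustafin} G.~A.~Mustafin, \emph{Nonarchimedean uniformization}, Math. USSR Sb. \textbf{34} (1978).

\bibitem[Oxl]{Oxley} J.~Oxley, \emph{Matroid theory}, second edition, Oxford University Press, 2011.

\bibitem[Ron]{Ronan} M.~Ronan, \emph{Lectures on buildings}, Academic Press, 1989.

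\bibitem[Shp]{Shapley} L.~S.~Shapley, \emph{A value for $n$-person games}, in: Contributions to the theory of games II, Princeton University Press, 1953.

\bibitem[Shw]{Shaw} K.~Shaw, \emph{A tropical intersection product in matroidal fans}, SIAM J. Discrete Math. \textbf{27} (2013).

\bibitem[Spr]{Sprumont} Y.~Sprumont, \emph{Population monotonic allocation schemes for cooperative games with transferable utility}, Games Econom. Behav. \textbf{2} (1990).

\bibitem[Szp]{Szpiro} L.~Szpiro, \emph{Sur le th\'eor\`eme de rigidit\'e de Parsin et Arakelov}, Ast\'erisque \textbf{64} (1979).

\bibitem[Ti1]{Tits81} J.~Tits, \emph{A local approach to buildings}, in: The geometric vein, Springer, 1981.

\bibitem[Ti2]{Tits86} J.~Tits, \emph{Immeubles de type affine}, in: Buildings and the geometry of diagrams, Lecture Notes in Math. 1181, Springer, 1986.

\bibitem[Urz]{Urzua} G.~Urz\'ua, \emph{Arrangements of curves and algebraic surfaces}, J. Algebraic Geom. \textbf{19} (2010).

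\bibitem[Yau]{Yau} S.-T.~Yau, \emph{Calabi's conjecture and some new results in algebraic geometry}, Proc. Nat. Acad. Sci. U.S.A. \textbf{74} (1977).

\end{thebibliography}}

\end{document}
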